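\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\Sym}{\mathbb S}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[An interval and a point]{A short proof of the matrix Fej\'er--Riesz type theorem for an interval and a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the matrix Fej\'er--Riesz theorem, a matrix polynomial that is positive semidefinite on the real line is a sum of squares. Sun and Zalar obtained a weighted analogue, with no increase in degree, for the union of an interval and a point. Their proof goes through a truncated matrix moment problem. We derive their theorem directly from the Fej\'er--Riesz factorization. Positivity at the isolated point provides a constant contraction, and one polynomial division then gives the certificate by an explicit formula. The same formula covers bounded and unbounded sets and both parities of the degree.
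\end{abstract}

\maketitle

\section{Introduction}

The Fej\'er--Riesz theorem expresses a nonnegative trigonometric polynomial as the squared modulus of an analytic one. Its counterpart for real matrix polynomials on the line reads as follows; see \cite{Jak70}, or \cite{HS19} for a recent proof.

\begin{theorem}[Matrix Fej\'er--Riesz theorem]\label{thm:FR}
If a real symmetric $p\times p$ matrix polynomial $F$ is positive semidefinite at every point of $\RR$, then $F=H_1^TH_1+H_2^TH_2$ for some real $p\times p$ matrix polynomials $H_1,H_2$.
\end{theorem}

When positivity is assumed only on a closed semialgebraic set $K\subseteq\RR$, the squares must be weighted by scalar polynomials describing $K$. Kuhlmann and Marshall \cite{KM02} settled the case $p=1$. Matrix versions for an interval and a half-line are in \cite{DS02,SS12,CZ13}. Zalar \cite{Zal16} decided for which $K$ matrix certificates always exist, apart from the sets formed by one or two half-lines and one isolated point. For these he conjectured a positive answer.

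Sun and Zalar \cite{SZ25} proved the conjecture by finding degree-preserving certificates on $\{a\}\cup[b,c]$. They establish a matrix flat extension theorem and a rank comparison for block Hankel matrices, and use these to solve the truncated moment problem, separately in even and odd degree. The certificates then follow from the closedness of truncated quadratic modules and the Hahn--Banach theorem.

More recently, Jindal and Zalar \cite{JZ26} treated operator coefficients on all compact semialgebraic $K\subseteq\RR$, allowing the degree to grow by a constant that depends on the description of $K$. They handle isolated points by Douglas' lemma, interpolation and auxiliary matrix certificates. Their Corollary~1.3 lists the sets on which the degree need not grow, and the list includes the sets of Sun and Zalar. Among the tools for that corollary is again a closedness result \cite[Lemma~3.2]{JZ26}.

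In this note we prove the theorems of Sun and Zalar from Theorem~\ref{thm:FR} by a short computation. No other result is assumed. In particular, we need no moments, no duality and no closedness of cones, and we do not use the scalar case.

\subsection{Main results and reader's guide}

We call $H^TH$ a \textbf{symmetric square} if $H$ is a real $p\times p$ matrix polynomial. In the three theorems below, $F$ is a nonzero real symmetric $p\times p$ matrix polynomial. By a \textbf{certificate of degree at most $n$} we mean an identity $F=\sum_jg_jG_j$ with the displayed scalar weights $g_j$, in which every $G_j$ is a sum of at most two symmetric squares and $\deg(g_jG_j)\le n$.

\begin{theorem}\label{thm:bounded}
Let $a<b<c$ and $\deg F\le n$. If $F$ is positive semidefinite on $\{a\}\cup[b,c]$, then it has a certificate of degree at most $n$ of the form
\begin{align*}
F&=G_0+(x-a)(x-b)G_1+(x-a)(c-x)G_2 &&\text{for even }n,\\
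F&=(x-a)G_0+(c-x)G_1+(x-a)(x-b)(c-x)G_2 &&\text{for odd }n.
\end{align*}
\end{theorem}

The next two statements give the two cases of Zalar's conjecture.

\begin{theorem}\label{thm:one}
Let $a<b$. If $F$ is positive semidefinite on $\{a\}\cup[b,\infty)$, then it has a certificate of degree at most $\deg F$ of the form
\[
F=G_0+(x-a)G_1+(x-a)(x-b)G_2.
\]
\end{theorem}

\begin{theorem}\label{thm:two}
Let $a<b<c$. If $F$ is positive semidefinite on $(-\infty,a]\cup\{b\}\cup[c,\infty)$, then $\deg F$ is even and $F$ has a certificate of degree at most $\deg F$ of the form
\[
F=G_0+(x-a)(x-b)G_1+(x-b)(x-c)G_2.
\]
\end{theorem}

With $n=\deg F$, these results contain Theorems 1.3, 1.4 and 1.5 of \cite{SZ25}. Except for even degree on the bounded set, the statements there allow a fourth summand, which can thus be taken to be zero.

Section~\ref{sec:prelim} fixes notation and records two facts from linear algebra. The whole argument is in Section~\ref{sec:model}, which treats the set $\{-1\}\cup[0,\infty)$. A change of variable gives Theorem~\ref{thm:bounded} in Section~\ref{sec:bounded}, and Theorems~\ref{thm:one} and~\ref{thm:two} in Section~\ref{sec:unbounded}.

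The individual ingredients are known. The half-line representation \eqref{eq:half} is \cite[Theorem~8]{SS12} and \cite[Proposition~3]{CZ13}, and we include the standard derivation. Lemma~\ref{lem:douglas} is due to Douglas \cite{Dou66}, and its use at isolated points appears in \cite{JZ26}. Identity \eqref{eq:brahmagupta} is a matrix form of Brahmagupta's identity. Fractional linear substitutions are used in this setting in \cite{Zal16} and \cite[Section~6]{SZ25}. Our contribution is to combine these into the explicit formula \eqref{eq:formula}.

\section{Notation and preliminaries}\label{sec:prelim}

Let $\Sym_p[x]_{\le n}$ be the space of polynomials of degree at most $n$ whose coefficients are real symmetric $p\times p$ matrices. We put $\deg 0=-\infty$. For symmetric matrices, $X\preceq Y$ means that $Y-X$ is positive semidefinite.

\begin{lemma}[Douglas]\label{lem:douglas}
If $M,N\in\RR^{q\times p}$ satisfy $N^TN\preceq M^TM$, then $N=CM$ for some $C\in\RR^{q\times q}$ with $C^TC\preceq I$.
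\end{lemma}

\begin{proof}
Since $\|N\xi\|\le\|M\xi\|$ for all $\xi\in\RR^p$, the rule $M\xi\mapsto N\xi$ defines a linear contraction on the image of $M$. Extend it by zero on the orthogonal complement.
\end{proof}

\begin{lemma}\label{lem:degree}
Let $X,Y$ be symmetric matrix polynomials with $X\neq0$.
\begin{enumerate}
\item If $0\preceq X(t)\preceq Y(t)$ for all $t\ge0$, then $\deg X\le\deg Y$.
\item If $X(t)\succeq0$ whenever $|t|$ is large, then $\deg X$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
The leading coefficient of $X$ is symmetric and nonzero, so $\deg(\xi^TX\xi)=\deg X$ for some $\xi\in\RR^p$. This reduces both claims to scalar polynomials, for which they are clear.
\end{proof}

\section{Positivity at the point implies divisibility}\label{sec:model}

\begin{proposition}\label{prop:model}
Let $F\in\Sym_p[t]_{\le n}$ be positive semidefinite on $\{-1\}\cup[0,\infty)$. Then
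\[
F=\Sigma_0+(t+1)\Sigma_1+t(t+1)\Sigma_2,
\]
where each $\Sigma_j$ is a symmetric matrix polynomial, positive semidefinite on $\RR$, with $\deg\Sigma_j\le n-j$.
\end{proposition}

\begin{proof}
The polynomial $F(s^2)$ is positive semidefinite for all real $s$. Stacking the two factors given by Theorem~\ref{thm:FR}, we get $F(s^2)=H(s)^TH(s)$ with $H$ of size $2p\times p$. Write $H(s)=A(s^2)+sB(s^2)$ and compare even parts. This gives the polynomial identity
\begin{equation}\label{eq:half}
F=A^TA+tB^TB.
\end{equation}

The hypothesis $F(-1)\succeq0$ now says that $B(-1)^TB(-1)\preceq A(-1)^TA(-1)$. By Lemma~\ref{lem:douglas}, there is a constant matrix $C$ with $C^TC\preceq I$ and $B(-1)=CA(-1)$. Therefore
\[
Q:=\frac{B-CA}{t+1}\qquad\text{and}\qquad P:=B-Q
\]
are matrix polynomials. They satisfy $CA=P-tQ$ and $B=P+Q$. In the identity
\begin{equation}\label{eq:brahmagupta}
(P-tQ)^T(P-tQ)+t(P+Q)^T(P+Q)=(t+1)P^TP+t(t+1)Q^TQ,
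\end{equation}
which holds because the mixed terms cancel, the left side is thus $A^TC^TCA+tB^TB$. Together with \eqref{eq:half}, this yields
\begin{equation}\label{eq:formula}
\boxed{\,F=A^T(I-C^TC)A+(t+1)\,P^TP+t(t+1)\,Q^TQ.\,}
\end{equation}
Take $\Sigma_0=A^T(I-C^TC)A$, $\Sigma_1=P^TP$ and $\Sigma_2=Q^TQ$. For $t\ge0$ all three summands in \eqref{eq:formula} are positive semidefinite, so each lies between $0$ and $F(t)$. By Lemma~\ref{lem:degree}(1), each has degree at most $n$.
\end{proof}

\section{Proof of Theorem \ref{thm:bounded}}\label{sec:bounded}

Let $u,v\in\RR[x]$ be linearly independent and of degree at most one, and put $w=u+v$. Both $1$ and $x$ are linear combinations of $u$ and $v$, so $x^k=x^k\cdot1^{n-k}$ is a form of degree $n$ in $u,v$ for $0\le k\le n$. Hence every $F\in\Sym_p[x]_{\le n}$ can be written as
\begin{equation}\label{eq:subst}
F=v^n\widetilde F(u/v)\qquad\text{with}\quad\widetilde F\in\Sym_p[t]_{\le n}.
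\end{equation}

\begin{lemma}\label{lem:subst}
If $\widetilde F$ is positive semidefinite on $\{-1\}\cup[0,\infty)$, then $F$ has a certificate of degree at most $n$ of the form
\[
F=\begin{cases}
S_0+vw\,S_1+uw\,S_2&\text{for even }n,\\
v\,S_0+w\,S_1+uvw\,S_2&\text{for odd }n.
\end{cases}
\]
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:model} to $\widetilde F$ and insert the result into \eqref{eq:subst}:
\begin{equation}\label{eq:hom}
F=v^n\Sigma_0(u/v)+wv^{n-1}\Sigma_1(u/v)+uwv^{n-2}\Sigma_2(u/v).
\end{equation}
Let $d_j$ be the largest even integer not exceeding $n-j$. By Lemma~\ref{lem:degree}(2), $\deg\Sigma_j\le d_j$; in particular, $\Sigma_j=0$ if $d_j<0$. So $S_j:=v^{d_j}\Sigma_j(u/v)$ is a polynomial of degree at most $d_j$. It is positive semidefinite wherever $v\ne0$, hence on all of $\RR$, and Theorem~\ref{thm:FR} makes it a sum of two symmetric squares. Since $(d_0,d_1,d_2)$ equals $(n,n-2,n-2)$ for even $n$ and $(n-1,n-1,n-3)$ for odd $n$, the identity \eqref{eq:hom} is the asserted certificate.
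\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Choose
\[
u=\frac{x-b}{b-a},\qquad v=\frac{c-x}{c-a},\qquad\text{so that}\qquad
w=\Big(\frac1{b-a}-\frac1{c-a}\Big)(x-a).
\]
The function $u/v$ sends $a$ to $-1$ and $[b,c)$ onto $[0,\infty)$, and $v>0$ on $\{a\}\cup[b,c)$. By \eqref{eq:subst}, $\widetilde F$ is positive semidefinite on $\{-1\}\cup[0,\infty)$, so Lemma~\ref{lem:subst} applies. As $u,v,w$ are positive multiples of $x-b$, $c-x$, $x-a$, respectively, its weights are those of the theorem up to order and positive constants.
\end{proof}

\begin{remark}
The solvability criterion for the moment problem in \cite[Theorem~5.1]{SZ25} can now be deduced from the certificate. Let $K=\{a\}\cup[b,c]$. The sequences $\Gamma=(\Gamma_0,\dots,\Gamma_n)$ of moments of finitely atomic positive matrix measures on $K$ form the convex cone generated by
\[
(x^i\xi\xi^T)_{i=0}^n,\qquad x\in K,\quad \xi\in\RR^p,\quad \|\xi\|=1.
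\]
This cone is closed, since its generators form a compact subset of the hyperplane $\tr\Gamma_0=1$. By the bipolar theorem, it contains $\Gamma$ exactly when $\sum_i\tr(\Gamma_iF_i)\ge0$ for all $F=\sum_{i=0}^nF_ix^i$ that are positive semidefinite on $K$. By Theorem~\ref{thm:bounded}, it suffices to test $F=g\,hh^T$, where $g=\sum_k\gamma_kx^k$ is one of the three weights and $h\in\RR[x]^p$ satisfies $2\deg h\le n-\deg g$. The condition is therefore that the three block Hankel matrices
\[
\Big(\sum_k\gamma_k\Gamma_{i+j+k}\Big)_{0\le i,j\le\lfloor(n-\deg g)/2\rfloor}
\]
be positive semidefinite, which is also necessary for an arbitrary representing measure. This remark does not address the bounds on the number of atoms given in \cite{SZ25}.
\end{remark}

\section{Proof of Theorems \ref{thm:one} and \ref{thm:two}}\label{sec:unbounded}

Throughout this section $n=\deg F$.

\subsection{Proof of Theorem \ref{thm:one}}
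Substitute $t=(x-b)/(b-a)$ in Proposition~\ref{prop:model}. Then $t+1=(x-a)/(b-a)$, and $\{a\}\cup[b,\infty)$ corresponds to $\{-1\}\cup[0,\infty)$. By Theorem~\ref{thm:FR}, each $\Sigma_j$ is a sum of two symmetric squares.\qed

\subsection{Proof of Theorem \ref{thm:two}}
By Lemma~\ref{lem:degree}(2), $n$ is even. Choose
\[
u=\frac{x-c}{c-b},\qquad v=\frac{x-a}{b-a},\qquad\text{so that}\qquad
w=\Big(\frac1{c-b}+\frac1{b-a}\Big)(x-b).
\]
The function $u/v$ sends $b$ to $-1$. It maps $(-\infty,a)\cup[c,\infty)$ onto $[0,\infty)$ with the point $(b-a)/(c-b)$ removed. Since $v^n>0$ for $x\ne a$, it follows from \eqref{eq:subst} and continuity that $\widetilde F$ is positive semidefinite on $\{-1\}\cup[0,\infty)$. The even case of Lemma~\ref{lem:subst} gives the claim, because $vw$ and $uw$ are positive multiples of $(x-a)(x-b)$ and $(x-b)(x-c)$.\qed

\begin{remark}
Finite dimensionality plays no role above. For hermitian polynomials whose coefficients are bounded operators on a complex Hilbert space, replace transposes by adjoints. Replace Theorem~\ref{thm:FR} by the real-line form of Rosenblum's theorem \cite{Ros68}, which states that such a polynomial equals $H^*H$ for an operator polynomial $H$ if it is positive semidefinite on $\RR$. In Lemma~\ref{lem:douglas}, first extend the contraction to the closure of the image of $M$. Theorems~\ref{thm:bounded}--\ref{thm:two} then hold with each $G_j$ a single hermitian square. This gives a direct proof of the corresponding cases of \cite[Corollary~1.3]{JZ26}.
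\end{remark}

\end{document}
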